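# A short proof that equivalence of weighted one-deterministic-counter automata is in P

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mathew, Penelle, Saivasan and Sreejith proved that equivalence of weighted one-deterministic-counter automata (ODCAs) over a field is decidable in polynomial time, and that a distinguishing word can be computed when one exists. Their proof combines a reachability theory for complements of vector spaces with the belt technique. We give a short, self-contained proof that needs neither. The factors of the least distinguishing word index a nonsingular triangular matrix. This matrix is a difference of two matrices, one for each automaton, and each rank can be estimated by looking at one counter only. The proof also gives an explicit bound: two inequivalent automata with at most $c$ counter states and $q$ weighted states differ on a word of length at most $108c^6q^5$.

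## 1 Introduction

This paper gives a new proof of the equivalence theorem for weighted one-deterministic-counter automata, a model due to Mathew, Penelle, Saivasan and Sreejith [7]. Such an automaton maps words to elements of a field. It has three parts (see Definition 3):

1. a counter that holds a natural number;
2. a deterministic *counter structure*, which tests the counter for zero and changes it by at most one per letter;
3. a weighted *finite state machine*, which sees the zero tests and computes the weight of the word.

Two such automata are hard to compare because their counters need not move together.

**Example 1.** The characteristic function of $\{a^{2n}b^{2n}\# \mid n\ge 0\}$ is computed by an automaton that moves its counter on every $a$ and $b$. It is also computed by one that moves its counter on every second letter. The automata are equivalent, but the difference between their counters is unbounded.

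### 1.1 Comparisons with other models

A weighted ODCA whose counter never moves is a weighted finite automaton. We let the weights depend on the counter state. The weighted ODCAs with a single weighted state are then the deterministic weighted real-time one-counter automata of [8]. These include the deterministic real-time one-counter automata that accept by final state.

### 1.2 Motivation

Equivalence of probabilistic pushdown automata is interreducible with multiplicity equivalence of context-free grammars [6], a long-standing problem. Weighted ODCAs are a model with both weights and unbounded storage for which equivalence is tractable, so it is worth finding a simple reason for this.

The proof in [7] has two stages. The first studies reachability of the complement of a vector space, through a pseudo-pumping lemma, a cut lemma and a special-word lemma. The second defines a distance on configurations and shows that it is nearly linear in the counter. It then divides the plane of counter pairs into an initial region, a family of belts with rational slopes, and a background. A run inside a belt is simulated by an auxiliary ODCA, and runs that return from a belt, end in it or leave it for the background are treated separately.

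### 1.3 Our contributions

We give a new proof of the main theorem of [7].

**Theorem 2.** Given two weighted ODCAs over a field, one can decide in polynomial time whether they are equivalent and, if they are not, compute a shortest word on which they differ.

Over an arbitrary field, a field operation or equality test counts as one step. Over $\mathbb Q$ and over finite fields, the algorithm is also polynomial in the bit model.

The main task is to bound the length of the least distinguishing word $z$. Three facts do this.

1. **Exchange lemma** (Lemma 5). Substituting factors of $z$ for one another gives a nonsingular matrix $H_1-H_2$, where $H_k$ records the values of the $k$-th automaton. So one of $H_1,H_2$ has large rank.
2. **No-hill lemma** (Lemma 7). While both counters are high, neither can rise far and come back. Otherwise $z$ would have too many distinct factors for the exchange lemma.
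3. **Imbalance lemma** (Lemma 12). If one counter is much larger than the other, the rest of $z$ is short relative to the larger counter.

The simplification comes from subadditivity of rank. A substitution need not preserve either counter, and we count its possible effects on the two counters separately. We therefore never have to show that the counters move in a fixed ratio, which is the purpose of belts.

The resulting bound is $|z|\le 108c^6q^5$ (Lemma 9). For deterministic real-time one-counter automata with $n$ states, weighted or not, this is $108n^6$. For comparison, [9] reports the bound $O(n^{26})$ for the unweighted case, derived from [1].

### 1.4 Related work

Valiant and Paterson [14] proved that equivalence of deterministic one-counter automata is decidable. Böhm and Göller [1] used belts to show NL-completeness in the real-time case, and Böhm, Göller and Jančar [3] removed the real-time restriction. The authors of [7] later gave a simpler proof for the deterministic weighted subclass, still using belts [8]. Short proofs are known for unweighted automata whose counters always agree [9].

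Several of our ingredients come from earlier work.

- The special-word lemma of [7] is the closest. It takes a lexicographically minimal witness, finds two equal overlapping factors by linear dependence, and deduces periodicity. It does this for one counter and for factors with the same counter effect. Lemma 7 follows that plan. Our additions are to let the effects vary and to split the rank between the automata, which lets the argument handle two independent counters.
- Rank arguments on Hankel matrices are classical [4, 12]. Counting factors of a minimal word against a dimension is familiar from work on lengths of matrix algebras [10, 11]. Variants of Lemma 6 appear in [7, 9].
- Our frozen automaton is a version of the counter-free underlying automaton of [1, 2, 7].
- The algorithm unfolds the counters, as in [7], and applies the basis computation of Schützenberger [12] and Tzeng [13].

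We prove all the facts about automata that we use.

## 2 Preliminaries

### 2.1 Basic notations

Fix a finite, totally ordered alphabet $\Sigma$, and write $[i,j]=\{i,\dots,j\}$. The *positions* of a word $z=\sigma_1\cdots\sigma_L$ are $0,\dots,L$. For positions $s\le t$ we write $z[s,t]=\sigma_{s+1}\cdots\sigma_t$.

We write $v\prec v'$ if $v$ is shorter than $v'$, or has the same length and is lexicographically smaller. This is a well-order on $\Sigma^*$, and $v\prec v'$ implies $uvw\prec uv'w$.

### 2.2 Linear algebra

Fix a field $\mathbb F$. We use two standard facts: a triangular matrix with nonzero diagonal entries has full rank, and $\operatorname{rank}(H_1-H_2)\le\operatorname{rank}H_1+\operatorname{rank}H_2$.

### 2.3 Weighted one-deterministic-counter automata

**Definition 3.** A *weighted ODCA* is a tuple $\mathcal A=((C,\delta_0,\delta_1,p_0),(Q,\lambda,\Delta,\eta))$, where

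- $C$ is a finite set of counter states, and $p_0\in C$;
- $\delta_0:C\times\Sigma\to C\times\{0,1\}$ and $\delta_1:C\times\Sigma\to C\times\{-1,0,1\}$ are the counter transitions;
- $Q$ is a finite nonempty set of weighted states, and $\lambda\in\mathbb F^Q$ is a row vector;
- $\Delta(p,\sigma,d)\in\mathbb F^{Q\times Q}$ is a matrix for each $p\in C$, $\sigma\in\Sigma$ and $d\in\{0,1\}$;
- $\eta(p)\in\mathbb F^Q$ is a column vector for each $p\in C$.

The model of [7] is the case in which $\Delta$ and $\eta$ do not depend on $p$. Partial counter transitions can be completed with a sink state $p$ that has $\eta(p)=0$.

A *configuration* is a triple $(x,p,m)\in\mathbb F^Q\times C\times\mathbb N$. Put $d=0$ if $m=0$, and $d=1$ otherwise. If $\delta_d(p,\sigma)=(p',e)$, then
$$(x,p,m)\xrightarrow{\ \sigma\ }(x\,\Delta(p,\sigma,d),\ p',\ m+e).$$
The *function* of a configuration sends a word $w$ to $x'\eta(p')$, where $(x',p',m')$ is the configuration reached by reading $w$. A *witness* for two configurations is a word on which their functions differ. Two automata are *equivalent* if their initial configurations $(\lambda,p_0,0)$ have no witness.

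**Observation 4.**

1. The function of $(x,p,m)$ has the form $w\mapsto x\,y(p,m,w)$, where the column vector $y(p,m,w)$ does not depend on $x$.
2. Let the run on $w$ from $(x,p,m)$ have counter values $m_0,\dots,m_{|w|}$. Let $g$ be an integer such that $m_i>0$ and $m_i+g>0$ for all $i<|w|$. Then the run on $w$ from any configuration $(x',p,m+g)$ has the same counter states, uses the same matrices, and has counter values $m_i+g$.
3. The vector $y(p,m,w)$ is the same for all $m\ge|w|$.

*Proof.* The choice of transitions does not depend on $x$, which gives (1). In (2), induction shows that both runs apply $\delta_1$ to the same state and letter at each step. If $m\ge|w|$, every letter of $w$ is read at a positive counter value, so (3) follows from (2). ∎

From now on, every automaton has $|C|\le c$ and $|Q|\le q$. We put
$$K=cq,\qquad N=4c^3q^2,\qquad \varphi(m)=K(m+3N).$$
Note that $N\ge4K$, that $\varphi$ is increasing, and that $\varphi(m)\ge\max(m,N)$.

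## 3 Minimal witnesses of weighted ODCA

In this section, $\mathcal A_1$ and $\mathcal A_2$ start in *arbitrary* configurations, whose functions $f_1$ and $f_2$ are different. The *minimal witness* $z$ is the $\prec$-least word with $f_1(z)\ne f_2(z)$, and $L=|z|$. For $k\in\{1,2\}$, let
$$(x_k(i),\,p_k(i),\,h_k(i))$$
be the configuration of $\mathcal A_k$ after reading $z[0,i]$. The counter value $h_k$ changes by at most one from each position to the next. We write $y_k$ for the vectors of Observation 4 in $\mathcal A_k$.

### 3.1 Exchange lemma

**Lemma 5 (exchange lemma).** Let $z=u_iv_iw_i$, for $i\in I$, be factorisations whose middle factors $v_i$ are pairwise distinct. Let $H_k=\big(f_k(u_iv_jw_i)\big)_{i,j\in I}$. Then
$$|I|\le\operatorname{rank}H_1+\operatorname{rank}H_2 .$$

*Proof.* Order $I$ according to the order $\prec$ on the $v_i$. If $v_j\prec v_i$, then $u_iv_jw_i\prec z$, so entry $(i,j)$ of $H_1-H_2$ is zero. Every diagonal entry is $f_1(z)-f_2(z)\neq0$. Hence $H_1-H_2$ is triangular and has rank $|I|$. ∎

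We first apply this to suffixes.

**Lemma 6.**

1. If $h_1$ and $h_2$ take at most $r_1$ and $r_2$ values on a set $I$ of positions, then $|I|\le K(r_1+r_2)$.
2. If $L\ge2K$, then $\min(h_1(L),h_2(L))<N$.

*Proof.* For a set $I$ of positions, apply Lemma 5 with $u_i=z[0,i]$, $v_i=z[i,L]$ and $w_i$ empty. Let $Y_k(p,m)$ be the matrix with columns $y_k(p,m,v_j)$, $j\in I$. It has at most $q$ rows, and row $i$ of $H_k$ is
$$x_k(i)\,Y_k(p_k(i),h_k(i)).$$
So $\operatorname{rank}H_k$ is at most $q$ times the number of distinct matrices $Y_k(p_k(i),h_k(i))$ with $i\in I$.

In (1), this number is at most $cr_k$, and the bound follows.

For (2), take $I=[L-2K,L]$ and suppose that $h_1(L),h_2(L)\ge N\ge4K$. Then $h_k(i)\ge2K\ge|v_j|$ for all $i,j\in I$. By Observation 4(3), at most $c$ matrices occur for each $k$. This gives $2K+1\le2K$, a contradiction. ∎

### 3.2 No-hill lemma

Next we exchange factors that begin near one end of an interval and finish near the other.

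**Lemma 7 (no-hill lemma).** Suppose that $h_1\ge N$ and $h_2\ge N$ on an interval $[a,b]$ of positions. Then, for $k\in\{1,2\}$ and all $i\in[a,b]$,
$$h_k(i)\le\max(h_k(a),h_k(b))+N .$$

*Proof.* The inequality is clear if $i$ is within distance $N$ of $a$ or $b$. So assume $a+N<i<b-N$.

By the pigeonhole principle, the pair $(p_1(s),p_2(s))$ is constant on some set $S\subseteq[a,a+N-1]$ with $|S|\ge N/c^2=4cq^2$. Let $T=[b-N+1,b]$.

**Claim 8.** There are distinct pairs $(s,t),(s',t')\in S\times T$ with $z[s,t]=z[s',t']$.

*Proof of the claim.* Suppose not. Then Lemma 5 applies to the factorisations $z=z[0,s]\,z[s,t]\,z[t,L]$ with $(s,t)\in S\times T$. We bound the rank of each $H_k$.

To the column $(s',t')$ attach the state $p'=p_k(t')$, the counter effect $e=h_k(t')-h_k(s')$, and the product $M$ of the matrices that $\mathcal A_k$ uses between positions $s'$ and $t'$.

Consider any row $(s,t)$. We have $p_k(s)=p_k(s')$ and $|h_k(s)-h_k(s')|<N$, while $h_k\ge N$ on $[s',t']$. By Observation 4(2),
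$$(x_k(s),\,p_k(s),\,h_k(s))\xrightarrow{\ z[s',t']\ }(x_k(s)M,\ p',\ h_k(s)+e).$$
The entry of $H_k$ in row $(s,t)$ and column $(s',t')$ is therefore
$$x_k(s)\;M\;y_k\big(p',\,h_k(s)+e,\,z[t,L]\big).$$
Once $p'$ and $e$ are fixed, the whole column is a fixed linear function of $M$. So the columns with a given pair $(p',e)$ span a space of dimension at most $q^2$.

On each of $S$ and $T$, the values of $h_k$ lie in an interval of $N$ integers. Hence $e$ takes fewer than $2N$ values, and $\operatorname{rank}H_k<2Ncq^2$. It follows that
$$\operatorname{rank}H_1+\operatorname{rank}H_2<4cq^2N\le|S\times T|,$$
contradicting Lemma 5. ◁

The two equal factors have the same length, so we may assume that $d=s'-s=t'-t$ is positive. They are read from the same counter state. By Observation 4(2), with $g=h_k(s')-h_k(s)$,
$$h_k(j+d)=h_k(j)+g\qquad\text{for all }j\in[s,t].$$
Our position $i$ satisfies $s'<i<t$.

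- If $g\ge0$, move right from $i$ in steps of $d$ until the position exceeds $t$. No step decreases $h_k$, and we stop in $[t+1,t']$, within distance $N$ of $b$. Hence $h_k(i)\le h_k(b)+N$.
- If $g<0$, move left from $i$ in steps of $d$ until the position is below $s'$. No step decreases $h_k$, and we stop in $[s,s'-1]$, within distance $N$ of $a$. Hence $h_k(i)\le h_k(a)+N$. ∎

## 4 Equivalence of weighted ODCA

We state the bound on the minimal witness and deduce Theorem 2 from it. The two subsections then prove the bound.

**Lemma 9.** Two inequivalent weighted ODCAs have a witness of length at most $B=27K^3N=108c^6q^5$.

*Proof of Theorem 2.* Let $f_1,f_2$ be the functions of the two initial configurations. To each word $w$ with $|w|\le B$ we associate a row vector $\xi(w)$. It has one block in $\mathbb F^{Q_k}$ for each $k\in\{1,2\}$, $p\in C_k$ and $m\in[0,B]$. If $\mathcal A_k$ reaches $(x,p,m)$ on $w$, then block $(k,p,m)$ is $x$. All other blocks are zero. The dimension of $\xi(w)$ is $D\le2K(B+1)$.

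The transition tables directly give matrices $G_\sigma$ and a column vector $\gamma$ such that
$$\xi(w\sigma)=\xi(w)G_\sigma\quad(|w|<B),\qquad f_1(w)-f_2(w)=\xi(w)\gamma\quad(|w|\le B).$$

Let $W_0$ consist of the empty word. For $\ell<B$, use Gaussian elimination to select $W_{\ell+1}\subseteq W_\ell\Sigma$ whose vectors form a basis of the span of $\xi(W_\ell\Sigma)$. By induction, $\xi(W_\ell)$ and $\xi(\Sigma^\ell)$ have the same span. So a witness of length $\ell$ exists if and only if $W_\ell$ contains one. The algorithm outputs a witness from the first of $W_0,\dots,W_B$ that contains one. If none does, it reports equivalence, which is correct by Lemma 9.

There are $B$ rounds, each on at most $D|\Sigma|$ vectors of dimension $D$, so the number of field operations is polynomial. Over $\mathbb Q$, each nonzero block of $\xi(w)$ is an input vector multiplied by at most $B$ input matrices, and thus has polynomial bit length. The rank of a rational matrix is computable in polynomial time [5], so the bit complexity is polynomial too. ∎

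### 4.1 When one counter is much larger than the other

A large counter is never found to be zero while a short word is read. On such words we may as well stop it from moving.

**Definition 10.** An automaton is *frozen* if all its counter updates are $0$. The *frozen copy* $\overline{\mathcal A}$ of $\mathcal A$ is obtained by replacing every counter update in $\delta_0$ and $\delta_1$ by $0$.

The frozen copy is a weighted ODCA with the same states, so Section 3 applies to it. A configuration $(x,p,m)$ gives the same value in $\mathcal A$ and in $\overline{\mathcal A}$ to every word of length at most $m$, because both runs read all letters at positive counter values.

**Lemma 11.** Let $\mathcal A_1$ start with counter value $m$. Let $\mathcal A_2$ be frozen and start with counter value at least $N$. If the two configurations have a witness, then they have one of length at most $\varphi(m)$.

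*Proof.* We use the notation of Section 3, and may assume $L\ge2K$. Since $h_2$ is constant and at least $N$, Lemma 6(2) gives $h_1(L)<N$.

Let $i$ be a position with $h_1(i)\ge N$, and let $[a,b]$ be the maximal interval containing $i$ on which $h_1\ge N$. Then $b<L$, so $h_1(b)=N$. Also $h_1(a)=m$ if $a=0$, and $h_1(a)=N$ otherwise. Lemma 7 gives $h_1(i)\le m+2N$.

Thus $h_1$ takes at most $m+2N+1$ values, and $h_2$ takes one. By Lemma 6(1), $L+1\le K(m+2N+2)\le\varphi(m)$. ∎

**Lemma 12 (imbalance lemma).** Let two configurations have counter values $m$ and $m'$, with $m'\ge\varphi(m)$. If they have a witness, then they have one of length at most $\varphi(m')$.

*Proof.* Let $f$ and $f'$ be their functions. Let $\bar f$ be the function of the second configuration in the frozen copy of its automaton. Note that $m'\ge N$, and that $\bar f$ agrees with $f'$ on words of length at most $m'$.

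If $f\ne\bar f$, Lemma 11 gives a word $w$ with $f(w)\neq\bar f(w)$ and $|w|\le\varphi(m)\le m'$. Then $\bar f(w)=f'(w)$, so $w$ is a witness, of length at most $m'\le\varphi(m')$.

If $f=\bar f$, then $f'\ne\bar f$. Lemma 11, applied to the second automaton and its own frozen copy, gives a word $w$ with $|w|\le\varphi(m')$ and $f'(w)\ne\bar f(w)=f(w)$. ∎

### 4.2 Bounding the minimal witness

It remains to show that both counters stay small until Lemma 12 applies.

*Proof of Lemma 9.* We use the notation of Section 3 for the two initial configurations, and may assume $L\ge2K$. Put
$$\operatorname{lo}(i)=\min(h_1(i),h_2(i)),\qquad\operatorname{hi}(i)=\max(h_1(i),h_2(i)).$$
Both change by at most one per letter. Let $\theta$ be the first position with $\operatorname{hi}(\theta)\ge\varphi(\operatorname{lo}(\theta))$, and let $\theta=L$ if there is no such position.

**Claim 13.** For every $i<\theta$, we have $\operatorname{lo}(i)\le4KN+N$.

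*Proof of the claim.* We may assume $\operatorname{lo}(i)\ge N$. Let $[a,b]\subseteq[0,L]$ be the maximal interval containing $i$ on which $\operatorname{lo}\ge N$. We have $\operatorname{lo}(0)=0$, and $\operatorname{lo}(L)<N$ by Lemma 6(2). Hence $\operatorname{lo}(a)=\operatorname{lo}(b)=N$.

Since $a<\theta$, we have $\operatorname{hi}(a)<\varphi(N)=4KN$. Choose $k$ with $h_k(b)=N$. By Lemma 7,
$$\operatorname{lo}(i)\le h_k(i)\le\max(h_k(a),N)+N\le4KN+N.\qquad◁$$

Put $R=8K^2N$. For $i<\theta$, the choice of $\theta$ and Claim 13 give
$$\operatorname{hi}(i)<\varphi(4KN+N)=K(4KN+4N)\le R .$$
So each counter takes at most $R$ values on $[0,\theta-1]$, and Lemma 6(1) gives $\theta\le2KR=16K^3N$. It also follows that $\operatorname{hi}(\theta)\le R$.

If $\theta=L$, we are done. Otherwise Lemma 12 applies to the two configurations at position $\theta$. The suffix $z[\theta,L]$ is a shortest witness for them, since a shorter one appended to $z[0,\theta]$ would contradict the minimality of $z$. Therefore
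$$L-\theta\le\varphi(R)=K(8K^2N+3N)\le11K^3N,$$
and $L\le27K^3N$. ∎

## 5 Conclusion

Polynomial-time equivalence of weighted ODCAs follows from one rank inequality for the factors of a minimal witness, together with a comparison between an automaton and its frozen copy. The proof works over every field and gives the bound $108c^6q^5$, which we have not tried to optimise.

The no-hill lemma relies on each automaton having a single counter value at each position. The argument therefore does not cover weighted one-counter automata with nondeterministic counter updates. It would be interesting to know whether it can be adapted to deterministic one-counter automata with $\varepsilon$-transitions [3].

## References

[1] S. Böhm and S. Göller. Language equivalence of deterministic real-time one-counter automata is NL-complete. In *MFCS*, 2011.

[2] S. Böhm, S. Göller and P. Jančar. Bisimilarity of one-counter processes is PSPACE-complete. In *CONCUR*, 2010.

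[3] S. Böhm, S. Göller and P. Jančar. Equivalence of deterministic one-counter automata is NL-complete. In *STOC*, 2013. arXiv:1301.2181.

[4] J. W. Carlyle and A. Paz. Realizations by stochastic finite automata. *Journal of Computer and System Sciences* 5, 1971.

[5] J. Edmonds. Systems of distinct representatives and linear algebra. *Journal of Research of the National Bureau of Standards* 71B, 1967.

[6] V. Forejt, P. Jančar, S. Kiefer and J. Worrell. Language equivalence of probabilistic pushdown automata. *Information and Computation* 237, 2014.

[7] P. Mathew, V. Penelle, P. Saivasan and A. V. Sreejith. Weighted one-deterministic-counter automata. In *FSTTCS*, 2023. arXiv:2301.13456.

[8] P. Mathew, V. Penelle, P. Saivasan and A. V. Sreejith. Equivalence of deterministic weighted real-time one-counter automata. arXiv:2411.03066, 2024.

[9] P. Mathew, V. Penelle and A. V. Sreejith. Learning real-time one-counter automata using polynomially many queries. arXiv:2411.08815, 2024.

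[10] C. J. Pappacena. An upper bound for the length of a finite-dimensional algebra. *Journal of Algebra* 197, 1997.

[11] A. Paz. An application of the Cayley–Hamilton theorem to matrix polynomials in several variables. *Linear and Multilinear Algebra* 15, 1984.

[12] M. P. Schützenberger. On the definition of a family of automata. *Information and Control* 4, 1961.

[13] W.-G. Tzeng. A polynomial-time algorithm for the equivalence of probabilistic automata. *SIAM Journal on Computing* 21, 1992.

[14] L. G. Valiant and M. S. Paterson. Deterministic one-counter automata. *Journal of Computer and System Sciences* 10, 1975.
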